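\documentclass[11pt]{article}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\one}{\mathbf 1}
\newcommand{\join}{\mathbin{\vee}}
\newcommand{\disj}{\mathbin{\sqcup}}
\newcommand{\tC}{\widetilde C}
\newcommand{\tH}{\widetilde H}
\newcommand{\bw}{\overline w}
\setlist[enumerate]{label=\textup{(\roman*)}}

\title{The maximum signless Laplacian spectral radius\\ for every order and size}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A connected graph with $n$ vertices and $m$ edges is $Q$-maximal if no such
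graph has a larger signless Laplacian spectral radius. Wang, Ge, Gong and Yuan
recently proved that $Q$-maximal graphs have character at most three and that
the quasi-star is $Q$-maximal for $m<(n^2+10n-8)/8$. They conjectured that it
remains so up to $m=n(n-1)/4$.

We show that, for all $n$ and $m$, every $Q$-maximal graph is one of three
explicit graphs, up to a single cospectral switch: the quasi-star, the
connected quasi-complete graph, or a hybrid of the two. The quasi-star is
$Q$-maximal for $m\le\max\{n(n-1)/4,\ 8n^2/25-n\}$, which proves the
conjecture, and it is not $Q$-maximal for $8n^2/25+n\le m\le\binom n2-4$. Each
of the three graphs is needed for a positive proportion of the sizes. We also
prove the three-graph theorem without the assumption of connectedness. The
proofs turn the problem into a linear one on Ferrers diagrams and use no
computer calculation.
\end{abstract}

\section{Introduction}\label{sec:intro}

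Let $G$ be a finite simple graph with adjacency matrix $A(G)$ and degree matrix
$D(G)$. We write $\rho(G)$ for the largest eigenvalue of the \emph{signless
Laplacian} $Q(G)=D(G)+A(G)$. The graphs of order $n$ and size $m$ form the
family $\mathcal G_{n,m}$, and the connected ones form $\mathcal C_{n,m}$. A
member of $\mathcal C_{n,m}$ is \emph{$Q$-maximal} if it maximizes $\rho$ over
$\mathcal C_{n,m}$.

For the adjacency matrix, the maximization problem over $\mathcal G_{n,m}$ goes
back to Brualdi and Hoffman~\cite{BH} and was solved by Rowlinson~\cite{Row}.
The problem over $\mathcal C_{n,m}$, raised by Brualdi and Solheid~\cite{BS},
was settled only recently, in a computer-assisted work of
Stevanovi\'c~\cite{Ste}; two families of graphs suffice there. Two families
also suffice for the sum of the squared degrees, by the theorem of Ahlswede and
Katona~\cite{AK}.

For the signless Laplacian, the maximum has been known mainly in sparse ranges.
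Fan, Tam and Zhou~\cite{FTZ} treated bicyclic graphs, and Chang and
Tam~\cite{CT} treated $n+3\le m\le2n-3$. Zhang, Jin, Wang, Yang and
Zhang~\cite{ZJWYZ} covered $m\le rn-\binom{r+1}2$ for $n>30r$. The strongest
results are due to Wang, Ge, Gong and Yuan~\cite{WGGY}. They showed that the
creation word of a $Q$-maximal graph has at most three zero--one block pairs
(\emph{character} at most three), and that the quasi-star is $Q$-maximal when
$n\ge5$ and $m<(n^2+10n-8)/8$. They conjectured that for $n\ge7$ and
$m\le n(n-1)/4$ the quasi-star is the only $Q$-maximal graph, apart from one
cospectral companion. They also considered the connected analogue of a question
of Chang and Tam~\cite[p.~2458]{CT}, namely whether the quasi-star or the
quasi-complete graph is always extremal, and found a counterexample with
$(n,m)=(9,25)$.

We now define the candidates. The vertex set is $\{1,\dots,n\}$, and $\join$
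and $\disj$ denote join and disjoint union. A pair $(i,j)$ with
$1\le i<j\le n$ is a \emph{cell}, lying in \emph{row} $i$ and \emph{column}
$j$. We identify a graph with its set of cells. The \emph{row order} and the
\emph{column order} are, respectively,
\[
 (1,2),(1,3),\dots,(1,n),(2,3),\dots\qquad\text{and}\qquad
 (1,2),(1,3),(2,3),(1,4),\dots.
\]
The \emph{quasi-star} $S_{n,m}$ consists of the first $m$ cells in row order,
and the \emph{quasi-complete graph} $\tC_{n,m}$ of the first $m$ cells in
column order. The \emph{hybrid graph} $\tH_{n,m}$ consists of the largest
clique on $\{1,\dots,c\}$ with at most $m$ edges, followed by the first
$m-\binom c2$ of the other cells in row order. For $m\ge n-1$ we have
$S_{n,m}=K_1\join S_{n-1,m-n+1}$, and we put
\[
 C_{n,m}=K_1\join\tC_{n-1,m-n+1},\qquad H_{n,m}=K_1\join\tH_{n-1,m-n+1}.
\]
If $n-1\le m<\binom n2$, there is a unique representation
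\begin{equation}\label{eq:param}
 m=\binom c2+a+\tau,\qquad a=n-c\ge1,\qquad 0\le\tau\le c-2.
\end{equation}
Both $C_{n,m}$ and $H_{n,m}$ contain $K_c$ and the $a$ edges from vertex $1$ to
the remaining vertices, and they differ only in the last $\tau$ edges. They
coincide if $a=1$ or $\tau\le1$. For $\tau\le a$, the graph $H_{n,m}$ is the
graph $C^\triangle_{n,m}$ of~\cite{WGGY}. For $a<\tau<2a$ it is
\[
 H_{n,m}=K_2\join\Bigl[\bigl(K_1\join(K_{c-3}\disj(\tau-a)K_1)\bigr)
 \disj(2a-\tau)K_1\Bigr].
\]

A \emph{threshold graph} is a graph built from $K_1$ by repeatedly adding an
isolated or a dominating vertex. We start from the following known fact.

\begin{lemma}[\cite{FTZ}]\label{lem:threshold}
Every $Q$-maximal graph in $\mathcal C_{n,m}$ is a threshold graph.
\end{lemma}

Call two threshold graphs \emph{equivalent} if they are isomorphic, or if they
arise from $K_{1,3}$ and from $K_3\disj K_1$ by the same, possibly empty,
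sequence of additions of isolated and dominating vertices. A threshold graph
determines its sequence of additions, so each equivalence class contains at
most two graphs up to isomorphism. The cospectrality of such pairs was
established in~\cite[Theorem~2.4]{WGGY}. The companion $S^\triangle_{n,m}$ of
the quasi-star in~\cite{WGGY} arises in this way.

Our first theorem covers every order and size.

\begin{theorem}\label{thm:main1}
Let $n\ge2$ and $n-1\le m\le\binom n2$. Then
\[
 \max_{G\in\mathcal C_{n,m}}\rho(G)
 =\max\{\rho(S_{n,m}),\,\rho(C_{n,m}),\,\rho(H_{n,m})\}.
\]
A connected graph is $Q$-maximal if and only if it is equivalent to one of
these three graphs that attains the maximum.
\end{theorem}

The second theorem says which of the three is extremal.

\begin{theorem}\label{thm:main2}
Let $n\ge2$ and $n-1\le m\le\binom n2$.
\begin{enumerate}
\item If $m\le\max\bigl\{\frac{n(n-1)}4,\ \frac{8n^2}{25}-n\bigr\}$, then the
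$Q$-maximal graphs are the connected graphs equivalent to $S_{n,m}$.
\item If $\frac{8n^2}{25}+n\le m\le\binom n2-4$, then $S_{n,m}$ is not
$Q$-maximal. In the notation of \eqref{eq:param}, the $Q$-maximal graphs are
those equivalent to
\[
 C_{n,m}\ \text{ if }\tau\ge2a,\qquad\qquad
 H_{n,m}\ \text{ if }\tau\le\max\{a,\ 2a-\sqrt{2n}\,\}.
\]
\end{enumerate}
\end{theorem}

Part (i) proves the conjecture of~\cite{WGGY}, and part (ii) shows that the
constant $8/25$ is best possible. The method also handles graphs that need not
be connected.

\begin{theorem}\label{thm:main3}
Let $n\ge2$ and $n-1\le m\le\binom n2$, and let $G$ maximize $\rho$ over
$\mathcal G_{n,m}$. Then $G$ is equivalent to $S_{n,m}$, $\tC_{n,m}$ or
$\tH_{n,m}$. It is equivalent to $S_{n,m}$ if $m\le\frac{8n^2}{25}-2n$, and it
is not if $\frac{8n^2}{25}+n\le m\le\binom n2-4$. For $m=\binom{n-2}2+2$ and
large $n$, neither $S_{n,m}$ nor $\tC_{n,m}$ attains the maximum.
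\end{theorem}

\begin{remark}
In Theorem~\ref{thm:main2}(ii), $a$ runs up to $n/5+O(1)$. For each $a\ge2$ the
hybrid is strictly better than $S_{n,m}$ and $C_{n,m}$ for $2a+O(\sqrt n)$
values of $\tau$. Hence, as $n\to\infty$, the proportions of sizes $m$ for
which $S_{n,m}$, $C_{n,m}$ and $H_{n,m}$ are extremal tend to $16/25$, $7/25$
and $2/25$, respectively.
\end{remark}

\begin{remark}
Theorem~\ref{thm:main2} names the extremal graph for all but $O(n^{3/2})$
values of $m$. For the other values we do not give a closed-form rule.
Theorem~\ref{thm:main1} still applies to them, and one compares the roots of
three explicit equations, supplied by Lemmas~\ref{lem:weights}
and~\ref{lem:sign}.
\end{remark}

Our starting point is the scalar equation of~\cite[Lemma~2.2]{WGGY}. We recast
it as a sum of explicit weights over the edges, so that the objective becomes
linear. We then delete isolated and dominating vertices inductively, in the
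spirit of Ahlswede and Katona~\cite{AK}. Recursive optimization at a fixed
spectral parameter is also used in~\cite{Ste} for the adjacency matrix.

Section~\ref{sec:prelim} introduces the weights. Section~\ref{sec:structure}
states the comparison lemmas, from which the theorems are deduced in
Section~\ref{sec:main}. The lemmas are proved in Section~\ref{sec:proofs}.

\section{Preliminaries}\label{sec:prelim}

A graph is \emph{stepwise} if, together with a cell $(i,j)$, it contains every
cell $(i',j')$ with $i'\le i$ and $j'\le j$. The threshold graphs are exactly
the graphs that become stepwise when their vertices are listed by nonincreasing
degree~\cite{MP}, and we always label them in this way. In a stepwise graph of
order $n\ge2$, either vertex $1$ is dominating or vertex $n$ is isolated,
according as $(1,n)$ is an edge or not. After deleting vertex $1$ we shift the
labels down by one. Since $Q(F)+I$ is a principal submatrix of $Q(K_1\join F)$,
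\begin{equation}\label{eq:cone}
 \rho(K_1\join F)\ge\rho(F)+1.
\end{equation}
We also use freely that $\rho$ is monotone under taking subgraphs, that
$\rho(K_c)=2c-2$, and that $\rho\ge n$ for a graph of order $n\ge2$ with a
dominating vertex.

\subsection{Weights of cells}

For real $z>n-1$, define
\[
 w_z(i,j)=\frac1{(z-i)(z-i+1)(z-j+2)(z-j+3)},\qquad
 W_z(X)=\sum_{(i,j)\in X}w_z(i,j),
\]
where $X$ is a set of cells. We omit $z$ when it is fixed, and write
$\bw(X)=W(X)/|X|$ for the mean weight of a nonempty set. Intervals such as
$(i_0,i_1]$ are intervals of integers, and
$\Delta(d,c)=\{(i,j):d<i<j\le c\}$.

\begin{lemma}\label{lem:weights}
The weight $w(i,j)$ is strictly increasing in $i$ and in $j$. Moreover:
\begin{enumerate}
\item If $(i',j')\ne(i,j)$ are cells with $i'\le i$ and $i'+j'\ge i+j$, then
$w(i',j')\ge w(i,j)$. Equality holds exactly when $j=i+1$ and
$(i',j')=(i-1,i+2)$.
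\item For $0\le i_0<i_1\le j_0<j_1\le n$,
\[
 \bw\bigl((i_0,i_1]\times(j_0,j_1]\bigr)
 =\frac1{(z-i_0)(z-i_1)(z-j_0+2)(z-j_1+2)}.
\]
\item For $0\le d<c\le n$,
\[
 W(\Delta(d,c))=\binom{c-d}2\frac1{(z-d)(z-d+1)(z-c+1)(z-c+2)}.
\]
Thus, for $1\le d<c<n$, we have $W(\Delta(d,c))=|\Delta(d,c)|\,w(d,c+1)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Monotonicity is clear, and (i) follows by iterating
\[
 \frac{w(i-1,j+1)}{w(i,j)}=\frac{1+2/(z-j+1)}{1+2/(z-i)}.
\]
In (ii), the sums over $i$ and over $j$ both telescope. For (iii), use
induction on $c$, the case $c=d+1$ being trivial. Put $k=c-d$. Since
$(k+1)(z-c+2)-(k-1)(z-c)=2(z-d+1)$, replacing $c$ by $c+1$ increases the right
side by
\[
 \frac k{(z-d)(z-c)(z-c+1)(z-c+2)}.
\]
By (ii), this is the weight of $(d,c]\times\{c+1\}$.
\end{proof}

Part (i) corresponds to the single-edge transformations
in~\cite[Section~3]{ZJWYZ}. Part (iii) will let us exchange a large triangle of
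cells for a rectangle without any rounding loss.

\subsection{The weight equation}

The $Q$-coronal of $G$ is $\Gamma_G(z)=\one^{\mathsf T}(zI-Q(G))^{-1}\one$;
see~\cite{MM,CuiTian}. The proof below uses its recurrences
from~\cite[Section~2.2]{WGGY}.

\begin{proposition}\label{prop:identity}
If $G$ is stepwise of order $n$ and $z>\max\{n-1,\rho(G)\}$, then
\begin{equation}\label{eq:identity}
 \frac1{2z(z+1)}-W_z(G)=\frac1{z\,Y_G(z)},\qquad\text{where}\quad
 Y_G(z)=z\Gamma_G(z)+2z+2-n>0.
\end{equation}
\end{proposition}

\begin{proof}
Positivity follows from $\Gamma_G(z)>0$. We use induction on $n$. The identity
holds for $K_1$, and adding an isolated vertex changes neither $W_z$ nor $Y$.
So let $G=K_1\join F$. By \eqref{eq:cone}, the identity holds for $F$ at $z-1$.
Put $r=z-n+2$ and $x=1+\Gamma_F(z-1)$. The Schur complement of
$(z-1)I-Q(F)$ in $zI-Q(G)$ is $r-x>0$, and block inversion gives
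\[
 1+\Gamma_G(z)=x+\frac{x^2}{r-x}=\frac{rx}{r-x}.
\]
With $Y=Y_F(z-1)=(z-1)x+r$, we obtain $Y_G(z)=rY/(r-x)$ and
$(z-1)(r-x)=zr-Y$. Hence
\[
 \frac1{zY_G(z)}-\frac1{(z-1)Y}=-\frac1{z(z-1)r}.
\]
On the other hand, $w_z(i+1,j+1)=w_{z-1}(i,j)$, so
Lemma~\ref{lem:weights}(ii) gives
\begin{equation}\label{eq:shift}
 W_z(K_1\join F)=W_{z-1}(F)+\frac{n-1}{z(z^2-1)r}.
\end{equation}
The left side of \eqref{eq:identity} therefore changes by
$-\frac1{z(z^2-1)}-\frac{n-1}{z(z^2-1)r}=-\frac1{z(z-1)r}$ as well.
\end{proof}

\begin{lemma}\label{lem:sign}
If $G$ is stepwise of order $n$ and $z\ge n$, then $\rho(G)-z$ has the same
sign as $2z(z+1)W_z(G)-1$.
\end{lemma}

\begin{proof}
For $z>\rho(G)$ this follows from \eqref{eq:identity}. Suppose that
$\rho(G)\ge z$. As $x$ decreases to $\rho(G)$, we have $\Gamma_G(x)\to\infty$,
because $\rho(G)$ has a nonnegative eigenvector. So $2x(x+1)W_x(G)=1$ at
$x=\rho(G)$. Each term $x(x+1)w_x(i,j)$ is strictly decreasing for $x>n-1$,
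and the claim follows.
\end{proof}

Two nonisomorphic equivalent graphs differ by the exchange of a cell $(i,i+1)$
for $(i-1,i+2)$. By Lemma~\ref{lem:weights}(i) they have the same weight. By
Lemma~\ref{lem:sign}, their spectral radii then compare in the same way with
every $z\ge n$.

\begin{definition}
A stepwise graph $G$ of order $n$ is \emph{$z$-optimal} if
$z\ge\max\{n,\rho(G)\}$ and $W_z(G)\ge W_z(G')$ for every stepwise graph $G'$,
connected or not, of the same order and size.
\end{definition}

This property is invariant under equivalence. The next lemma is immediate from
\eqref{eq:cone}, \eqref{eq:shift} and Lemma~\ref{lem:sign}.

\begin{lemma}\label{lem:heredity}
If $F\disj K_1$ is $z$-optimal, then so is $F$. If $K_1\join F$ is
$z$-optimal, or if it is $Q$-maximal with spectral radius $z$, then $F$ is
$(z-1)$-optimal.
\end{lemma}

\section{Structural properties and spectral estimates}\label{sec:structure}

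The results of this section are proved in Section~\ref{sec:proofs}. Throughout,
$z\ge n$ is fixed, the graphs compared have order $n$ and size $m<\binom n2$,
and $S=S_{n,m}$. The first $x$ rows contain
\[
 f(x)=\frac{x(2n-x-1)}2
\]
cells. We denote by $d$ the number of full rows of $S$, so that
$f(d)\le m<f(d+1)$ and $d\le n-2$.

For $1\le c<n$ put $a=n-c$, and define the stepwise graphs
\begin{align*}
 U(b,c)&=\{(i,j): i\le b\text{ or }j\le c\},\\
 B(c;b,s)&=U(b,c)\cup\bigl(\{b+1\}\times(c,c+s]\bigr)
   &&(0\le b<c,\ 0\le s<a),\\
 T(c;t)&=U(1,c)\cup\bigl((1,t]\times\{c+1\}\bigr)
   &&(a\ge2,\ 3\le t<c).
\end{align*}
The graph $B(c;b,s)$ has size $\binom c2+ab+s$, and it equals $\tH_{n,m}$ when
$ab+s<c$. In the notation of \eqref{eq:param}, $H_{n,m}=B(c;b,s)$ with
$ab+s=a+\tau$. If $C_{n,m}\ne H_{n,m}$, then $C_{n,m}=T(c;\tau+1)$.

The first two lemmas give necessary conditions for these graphs to compete with
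the quasi-star.

\begin{lemma}\label{lem:BS}
Suppose that $G=B(c;b,s)$ is not equivalent to $S$ and that $W(G)\ge W(S)$.
Then $b<d\le c-2$ and
\[
 (z-b)(a-1)\le(d+1-b)(z-c+1).
\]
\end{lemma}

\begin{lemma}\label{lem:TS}
If $W(T(c;t))\ge W(S)$ and $2d\le t+c-4$, then $(z-1)(a-2)<d(z-c)$.
\end{lemma}

The next lemma goes in the opposite direction.

\begin{lemma}\label{lem:CS}
Let $m\le\binom n2-4$, let $c$ be the largest integer with $\binom c2\le m$,
and put $a=n-c$. If $d\ge2a+1$ and $z>2n-d-3$, then $W(\tC_{n,m})>W(S)$. Both
conditions hold if $2d\ge n$ and $z\ge\rho(S)$.
\end{lemma}

The following three lemmas supply the induction step.

\begin{lemma}\label{lem:B}
Let $G=B(c;b,s)$ be $z$-optimal, with $b\ge1$.
\begin{enumerate}
\item If $G$ is not equivalent to $S$, then $ab+s<c$.
\item If $ab+s<c$ and $a\ge2$, then $b=1$.
\end{enumerate}
\end{lemma}

\begin{lemma}\label{lem:T}
The graph $T(c;t)$ is never $z$-optimal. If $t\le a+1$, then
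$W(T(c;t))<W(H_{n,m})$.
\end{lemma}

\begin{lemma}\label{lem:S}
If $F$ is a quasi-star and $F\disj K_1$ is $z$-optimal, then $F\disj K_1$ is
equivalent to $S$ or to $\tC_{n,m}$.
\end{lemma}

Finally, we need one upper bound for the spectral radius.

\begin{lemma}\label{lem:U}
If $6\le\ell<n$ and $5(n-\ell)\le2\ell$, then $\rho(U(3,\ell))\le2\ell$.
\end{lemma}

\section{Proofs of Theorems \ref{thm:main1}, \ref{thm:main2} and
\ref{thm:main3}}\label{sec:main}

\subsection{Proof of Theorem \ref{thm:main1}}

\begin{proposition}\label{prop:three}
Every $z$-optimal graph $G$ of order $n$ and size $m$ is equivalent to
$S_{n,m}$, $\tC_{n,m}$ or $\tH_{n,m}$.
\end{proposition}

\begin{proof}
We use induction on $n$, and may assume that $G$ is not complete. Write
$G=F\disj K_1$ or $G=K_1\join F$. By Lemma~\ref{lem:heredity} and induction,
$F$ is equivalent to a quasi-star, a quasi-complete graph or a hybrid graph.
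Replacing $G$ by an equivalent graph, we may assume that $F$ is one of these.

\smallskip
\noindent\textbf{Case 1. $G=F\disj K_1$.}
If $F$ is quasi-complete, so is $G$. If $F$ is a quasi-star, apply
Lemma~\ref{lem:S}. Otherwise $F=B(c;b,s)$ is a hybrid graph with
$a'=n-1-c\ge2$ vertices outside its clique, and $b\le1$ by
Lemma~\ref{lem:B}(ii). If $b=0$ or $s=0$, all cells outside the clique lie in
row $1$, and $G=\tH_{n,m}$. If $b=1$ and $s\ge1$, replace the cell $(2,c+s)$ by
$(1,n)$. The result is stepwise. Since $c+s+2\le n$, it has larger weight by
Lemma~\ref{lem:weights}(i), a contradiction.

\smallskip
\noindent\textbf{Case 2. $G=K_1\join F$.}
If $F$ is a quasi-star, so is $G$. If $F$ is a hybrid graph, then $G=B(c;b,s)$
with $b\ge1$. By Lemma~\ref{lem:B}(i), $G$ is then equivalent to $S_{n,m}$ or
equal to $\tH_{n,m}$. In the remaining case $F$ is quasi-complete but not
hybrid. Then $G=T(c;t)$, contrary to Lemma~\ref{lem:T}.
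\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main1}]
Let $G$ be $Q$-maximal and $z=\rho(G)$. By Lemmas~\ref{lem:threshold}
and~\ref{lem:heredity}, $G=K_1\join F$ with $F$ a $(z-1)$-optimal graph.
Proposition~\ref{prop:three} shows that $G$ is equivalent to $S_{n,m}$,
$C_{n,m}$ or $H_{n,m}$. These three graphs have spectral radius at least $n$,
so any graph equivalent to one of them has the same spectral radius. The
theorem follows.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main2}}

The function $f$ increases for $x\le n-\frac12$. We also use
\[
 g(x)=\frac{(n-x)(n-x-1)}2+x,
\]
so that $m=g(a)+\tau$ in \eqref{eq:param}. Both $g(x)$ and $g(x)+x$ decrease
for $x\le n-\frac52$.

Part (i) of the theorem is the case $z=\rho(G)$ of the next proposition.

\begin{proposition}\label{prop:lower}
Let $F$ be $(z-1)$-optimal, and let $G=K_1\join F$ have order $n$ and size $m$.
If $z\le\rho(G)$ and $G$ is not equivalent to $S_{n,m}$, then
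\[
 m>\max\Bigl\{\frac{n(n-1)}4,\ \frac{8n^2}{25}-n\Bigr\}.
\]
\end{proposition}

\begin{proof}
The graph $G$ is not complete; define $c$ and $a$ by \eqref{eq:param}. By
Proposition~\ref{prop:three}, we may assume that $G=H_{n,m}=B(c;b,s)$ with
$b\ge1$ (type $B$), or that $G=T(c;t)$ (type $T$). By \eqref{eq:shift}, $W_z(G)$
is at least the weight of each of $S_{n,m}$ and $H_{n,m}$.

For type $B$, Lemma~\ref{lem:BS} gives $2\le d\le c-2$. As
$(d+1-b)/(z-b)\le d/(z-1)$, it also gives
\begin{equation}\label{eq:typeB}
 (z-1)(a-1)\le d(z-c+1).
\end{equation}
For type $T$, Lemma~\ref{lem:T} gives $t\ge a+2$. Hence
\begin{equation}\label{eq:typeT}
 c\ge a+3,\qquad m\ge g(a)+a+1,\qquad t+c-4\ge n-2.
\end{equation}

\smallskip
\noindent\textbf{Case 1. $n\le10$.}
Here the maximum in the statement is $n(n-1)/4$, so we must show that
$2m>\binom n2$. For type $B$, \eqref{eq:typeB} and $c\ge4$ imply $d\ge a$.
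Thus $m\ge f(a)=\binom n2-\binom c2$, and also $m>\binom c2$. Adding these
inequalities gives the claim. For type $T$, \eqref{eq:typeT} forces
$a\in\{2,3\}$ and
\[
 2m-\binom n2\ge\frac{c(c-2a-1)}2-\binom a2+4a+2.
\]
The right side is at least $9$ if $a=2$ and $c\ge5$, and at least $8$ if $a=3$
and $c\ge6$.

\smallskip
\noindent\textbf{Case 2. $n\ge11$.}
Now the maximum is $8n^2/25-n$, so we must show that $50m>16n^2-50n$. Put
\[
 k=\Bigl\lfloor\frac{n+6}5\Bigr\rfloor\ge\frac{n+2}5,\qquad \ell=n-k.
\]
Then $k\ge3$, $\ell\ge8$ and $3(k-1)<\ell+1$. Also $5k\le2\ell$; this is clear
for $n\ge14$, and $k=3$ for $11\le n\le13$. Let $a'=a$ for type $B$ and
$a'=a-1$ for type $T$.

Suppose first that $a'<k$. For type $B$ we have $a\le(n+1)/5$, so
\[
 50m\ge50\,g\bigl(\tfrac{n+1}5\bigr)=16n^2-18n+16.
\]
For type $T$ we have $a\le(n+6)/5$, so \eqref{eq:typeT} gives
$50m\ge16n^2-48n+236$. Both bounds suffice.

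Suppose next that $a'\ge k$. If $2d\ge n-1$, then
$m\ge f(\frac{n-1}2)=(n-1)(3n-1)/8$, which suffices. Otherwise
\eqref{eq:typeB}, or Lemma~\ref{lem:TS} together with \eqref{eq:typeT}, yields
\begin{equation}\label{eq:dbound}
 d\ge\frac{(z-1)(a'-1)}{z-n+a'+1}\ge\frac{(z-1)(k-1)}{z-\ell+1}.
\end{equation}
For type $B$, Lemma~\ref{lem:B}(ii) applied to $F$ shows that $b\le2$. So for
both types $G\subseteq U(3,n-a')\subseteq U(3,\ell)$, and Lemma~\ref{lem:U}
gives $z\le\rho(G)\le2\ell$. The right side of \eqref{eq:dbound} decreases in
$z$. Therefore
\[
 d\ge\frac{(2\ell-1)(k-1)}{\ell+1}=2k-2-\frac{3(k-1)}{\ell+1}>2k-3.
\]
Thus $d\ge2k-2\ge(2n-6)/5$, and
$50m\ge50f(\frac{2n-6}5)=16n^2-46n-6>16n^2-50n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main2}\textup{(ii)}]
The range is empty unless $n\ge11$. We have $f(d+1)>m$ and $g(a-1)>m$, whereas
\[
 f\Bigl(\frac{2n}5+2\Bigr)=\frac{8n^2}{25}+n-3<m,\qquad
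 g\Bigl(\frac n5-\frac32\Bigr)=\frac{8n^2}{25}+n-\frac98<m.
\]
Consequently
\begin{equation}\label{eq:dense}
 d>\frac{2n}5+1,\qquad a<\frac n5-\frac12,\qquad d>2a+2.
\end{equation}
Let $z=\rho(S_{n,m})$. Then $z\ge\rho(K_d\join(n-d)K_1)$, which is the larger
root of
\[
 (x-d)(x-n-d+2)=d(n-d).
\]
At $x=2n-d-3$ the left side is $(2n-2d-3)(n-2d-1)$. This is less than $d(n-d)$,
because $0<2n-2d-3<2(n-d)$ and $n-2d-1<d/2$. So $z>2n-d-3$. Now apply
Lemma~\ref{lem:CS} with $n-1$, $m-n+1$, $d-1$, $z-1$ in place of $n$, $m$, $d$,
$z$; the value of $a$ is unchanged. By \eqref{eq:shift} we get
$W_z(C_{n,m})>W_z(S_{n,m})$, and Lemma~\ref{lem:sign} gives
$\rho(C_{n,m})>\rho(S_{n,m})$.

By Theorem~\ref{thm:main1}, it remains to compare $C=C_{n,m}$ with
$H=H_{n,m}$. They are equal unless $a\ge2$ and $\tau\ge2$, which we now assume.
If $\tau\ge2a$, then $H$ is not $Q$-maximal, by Lemma~\ref{lem:heredity} and by
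Lemma~\ref{lem:B}(ii) applied to $H-1$. If $\tau\le a$, then $\rho(H)>\rho(C)$
by Lemmas~\ref{lem:T} and~\ref{lem:sign}.

Finally, let $a<\tau\le2a-\sqrt{2n}$, and put $s=\tau-a$. By \eqref{eq:dense},
\[
 c>4a,\qquad (a-s)^2\ge2n>10a>5\tau,\qquad\text{and so}\quad a>10.
\]
Now take $z=\rho(H)$ and $q=z-c+2$. As $K_c\subseteq H\subseteq U(3,c)$,
Lemma~\ref{lem:U} gives $2c-2\le z\le2c$. Hence $q\ge c>4a$ and $z\ge2q-4$. By
Lemma~\ref{lem:weights}(ii),
\[
 q(z-1)(z-2)\bigl(W(H)-W(C)\bigr)
 =\frac a{q-a}+\frac{z-1}{z-3}\cdot\frac s{q-s}
  -\frac{\tau(z-2)}{(z-1-\tau)(q-1)}.
\]
The subtracted term is less than $2\tau/(2q-5-\tau)$, since
$(z-2)/(z-1-\tau)\le(2q-6)/(2q-5-\tau)$. Moreover,
\[
 \frac a{q-a}+\frac s{q-s}
 =\frac{2\tau}{2q-\tau}+\frac{q(a-s)^2}{(2q-\tau)(q-a)(q-s)}.
\]
It follows that
\[
 q(z-1)(z-2)\bigl(W(H)-W(C)\bigr)
 >\frac{5\tau}{2q-\tau}\left(\frac q{(q-a)(q-s)}-\frac2{2q-5-\tau}\right).
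\]
The last factor has the sign of $q(\tau-5)-2as$, which is positive because
$q>4a$ and $\tau-5>s$. Thus $\rho(C)<\rho(H)$ by Lemma~\ref{lem:sign}.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main3}}

\begin{proof}
Let $G_0$ be a component of $G$ with $\rho(G_0)=\rho(G)$. If another component
had an edge, we could delete it and join one of its ends to $G_0$, increasing
$\rho$. So $G$ consists of $G_0$ and isolated vertices. Moreover $G_0$ is
$Q$-maximal for its own order and size, so $G$ is a threshold graph. Put
$z=\rho(G)\ge\rho(S_{n,m})\ge n$. By Lemma~\ref{lem:sign}, $G$ is $z$-optimal,
and Proposition~\ref{prop:three} gives the first assertion.

Suppose that $n-1\le m\le8n^2/25-2n$, so that $n\ge10$. If $G$ is not
equivalent to $S_{n,m}$, then $K_1\join G$ is not equivalent to $S_{n+1,m+n}$.
By \eqref{eq:cone}, Proposition~\ref{prop:lower} applies to $K_1\join G$ with
parameter $z+1$. It gives $m+n>8(n+1)^2/25-(n+1)$, and hence $m>8n^2/25-2n$, a
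contradiction. In the upper range, $S_{n,m}$ is beaten already in
$\mathcal C_{n,m}$, by Theorem~\ref{thm:main2}(ii).

For large $n$, the size $m=\binom{n-2}2+2$ lies in the upper range. The graph
$\tH_{n,m}$ arises from $\tC_{n,m}$ by replacing $(2,n-1)$ with $(1,n)$. It has
larger weight, so $\tC_{n,m}$ does not attain the maximum either.
\end{proof}

\section{Proofs of the results in Section~\ref{sec:structure}}
\label{sec:proofs}

For a real number $\mu$, put $W^\mu(X)=W(X)-\mu|X|$. Graphs of the same size
compare in the same way under $W$ and under $W^\mu$. We first observe that
\begin{equation}\label{eq:excess}
 W^\mu(S)\ge W^\mu(U(d,c))\qquad\text{if }d<c<n\text{ and }\mu=w(d+1,c+1).
\end{equation}
Indeed, both graphs contain the first $d$ rows, and
$W^\mu(\Delta(d+1,c))=0$ by Lemma~\ref{lem:weights}(iii). What remains of each
graph is an initial segment of row $d+1$. In that row, $w-\mu$ is negative up
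to column $c$ and nonnegative afterwards. So the segment ending at column $c$
has the least value of $W^\mu$, which proves \eqref{eq:excess}.

Whenever $c$ is given, we write $y=z-c+1$, so that $z-n+2=y-a+1$. If a
$z$-optimal graph contains $K_c$, then $z\ge2c-2$, that is,
\begin{equation}\label{eq:2y}
 z\le2y.
\end{equation}
Mean weights of rectangles are computed by Lemma~\ref{lem:weights}(ii) without
further mention.

\subsection{Proof of Lemma~\ref{lem:BS}}

\begin{proof}
Clearly $d\ge b$. If $b=c-1$, then $G=S$. If $b<c-1\le d$, then $G\subseteq S$,
and again $G=S$. Hence $b\le d\le c-2$. Put $\mu=w(d+1,c+1)$.

Suppose that $d=b$. Then $S$ arises from $G$ by replacing the nonempty triangle
$\Delta(b+1,c)$, of mean weight $\mu$, by the cells
$(b+1,c+s+1),(b+1,c+s+2),\dots$, each of weight at least $\mu$. Since
$W(G)\ge W(S)$, we must have $s=0$ and $c=b+3$. But then $G$ is equivalent to
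$S$. Hence $d>b$.

Now $G\subseteq U(d,c)$. The difference $X$ is the rectangle
$R=(b,d]\times(c,n]$ without the first $s<a$ cells of row $b+1$. By
monotonicity the omitted cells, if any, have mean weight at most $\bw(R)$, so
$\bw(X)\ge\bw(R)$. By \eqref{eq:excess},
\[
 W^\mu(X)\le W^\mu(S)-W^\mu(G)\le0.
\]
Thus $\bw(R)\le\mu$, which reads $(z-b)(y-a+1)\ge(z-d-1)y$. This is the
required inequality.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:TS}}

\begin{proof}
Let $G=T(c;t)$ and $\mu=w(d+1,c+2)$. We have $1\le d<c+1<n$. The set
$U(d,c+1)$ is the disjoint union of $G$,
\[
 X=(t,c]\times\{c+1\}\qquad\text{and}\qquad R=(1,d]\times(c+1,n].
\]
By \eqref{eq:excess}, $W^\mu(X)+W^\mu(R)\le0$. Since $t+c-2\ge2d+2$, the
AM--GM inequality gives
\[
 \frac{\bw(X)}\mu=\frac{(z-d-1)(z-d)}{(z-t)(z-c+2)}\ge\frac{z-d}{z-d-1}>1.
\]
Hence $R$ is nonempty and $\bw(R)<\mu$. This reads
$(z-1)(z-c-a+2)>(z-d-1)(z-c)$, as required.
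\end{proof}

\subsection{Proof of Lemma~\ref{lem:CS}}

\begin{proof}
Put $h=n-d$. The number $\binom n2-m$ of missing cells is at most $\binom h2$.
It is at least $4$, and it exceeds $\binom n2-\binom{c+1}2$. Therefore
\begin{equation}\label{eq:count}
 h\ge4,\qquad h(h-1)>(a-1)(2n-a).
\end{equation}

We begin with the last assertion. Let $2d\ge n$ and $z\ge\rho(S)$. The Rayleigh
quotient of the indicator vector of $\{1,\dots,d\}$ gives
$z\ge n+d-2>2n-d-3$. If $d\le2a$, then $a\ge h/2$. Since $n\ge2h$, this would
give
\[
 (a-1)(2n-a)\ge\Bigl(\frac h2-1\Bigr)\frac{7h}2\ge h(h-1),
\]
contrary to \eqref{eq:count}. So $d\ge2a+1$.

Now assume that $d\ge2a+1$ and $z>2n-d-3$. By \eqref{eq:count}, the convex
function $x(x-1)-(a-1)(2x+3a+2)$ is positive at $x=h$. It is nonpositive at
$x=0$ and at $x=3a-2$. Hence $h\ge3a-1$, and in particular $c>d$. Put
\[
 r=z-n+2>h-1,\qquad \mu=w(d,c+1)=\frac1{(z-d)(r+h-1)(r+a-1)(r+a)},
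\]
and let $V$ be the set of cells with $i\le d$ and $j\le c+1$.

Write $t=m-\binom c2$. We have $W^\mu(\Delta(d,c))=0$ by
Lemma~\ref{lem:weights}(iii), and $w(i,c+1)-\mu$ has the sign of $i-d$.
Therefore
\begin{equation}\label{eq:CV}
 W^\mu(\tC_{n,m})\ge W^\mu(V),\qquad
 \text{with equality only if }t\in\{d-1,d\}.
\end{equation}
The quasi-star is the disjoint union of $V$, the rectangle
$R=(0,d]\times(c+1,n]$, and an initial segment $X$ of row $d+1$ that avoids
column $n$.

If $a\ge2$, then $R$ is nonempty. The inequality $\bw(R)<\mu$ is equivalent to
$zr>(r+h-1)(r+a)$, that is, to $(d-1)r>a(r+h-1)$. This holds because
$d-1\ge2a$ and $r>h-1$.

If $X$ is nonempty, then $\mu/\bw(X)\ge(r+h-3)(r+1)/\bigl((r+a-1)(r+a)\bigr)$.
The numerator minus the denominator of this fraction is
\[
 r(h-2a-1)+h-3-a(a-1).
\]
For $a=1$ this equals $(h-3)(r+1)>0$. For $a\ge2$ it is at least
$(a-2)(r-a+2)\ge0$, since $h\ge3a-1$.

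We conclude that $W^\mu(S)\le W^\mu(V)$, with strict inequality unless $a=1$
and $X=\varnothing$. In that case $\binom h2=\binom n2-m=n-1-t$. As
$\binom h2>h$, we get $t<d-1$, so \eqref{eq:CV} is strict. In all cases
$W(\tC_{n,m})>W(S)$.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:B}}

\begin{proof}
(i) Suppose that $ab+s\ge c$; then $a\ge2$. Put
\[
 p=z-b,\qquad \gamma=c-b,\qquad \delta=d+1-b,\qquad \xi=\frac{a-1}y.
\]
Lemma~\ref{lem:BS} gives $\gamma\ge3$, $\delta\ge2$ and $p\xi\le\delta$. We
claim that
\begin{equation}\label{eq:xi}
 p\xi\le\frac{\gamma+1}2.
\end{equation}
We may assume that $2\delta\ge\gamma+2$. Then $k=c-d=\gamma+1-\delta$ satisfies
$k\le\gamma/2$ and $k\le\delta-1$. The first $d$ rows contain $(\delta-1)a-s$
cells outside $G$, while $G$ has $\binom k2$ cells outside these rows. Since
$f(d)\le m$,
\[
 (\delta-2)a<(\delta-1)a-s\le\binom k2\le\frac{k(\delta-2)}2.
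\]
Thus $a<k/2\le\gamma/4$. By \eqref{eq:2y}, $p\xi\le2(a-1)<\gamma/2$. This
proves \eqref{eq:xi}.

Let $X=(b,c]\times\{c+1\}$. Using \eqref{eq:xi}, $p\ge\gamma+1$ and
$\gamma\ge3$, we find
\[
 (p+1)(1-\xi)^2\ge(p+1)\Bigl(1-\frac{\gamma+1}{2p}\Bigr)^2
 =p-\gamma+\frac{\gamma+1}p\Bigl(\frac{(p+1)(\gamma+1)}{4p}-1\Bigr)>p-\gamma.
\]
Consequently
\[
 \frac{\bw(X)}{w(b,n)}=\frac{(p+1)(y-a+1)(y-a+2)}{(p-\gamma)\,y(y+1)}
 \ge\frac{(p+1)(1-\xi)^2}{p-\gamma}>1.
\]
Let $\varepsilon=\min\{s,1\}$. The cells of column $c+1$ missing from $G$ are
the last $\gamma-\varepsilon$ cells of $X$, so their mean weight exceeds
$w(b,n)$. Beyond column $c+1$, the graph $G$ has
$ab+s-b-\varepsilon\ge\gamma-\varepsilon$ cells. Each has weight at most
$w(b,n)$, because $w(b+1,n-1)\le w(b,n)$. Delete the last $\gamma-\varepsilon$
of them in row order, and complete column $c+1$. The result is a stepwise graph
of the same size and larger weight, a contradiction.

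(ii) Suppose that $b\ge2$. Deleting $b-2$ dominating vertices preserves the
hypotheses, by Lemma~\ref{lem:heredity}, so we may assume that $b=2$. By
\eqref{eq:2y},
\begin{equation}\label{eq:tworows}
 (z-2)(y-a+1)-(z-2a)y=(a-1)(2y+2-z)>0.
\end{equation}
This says that $(0,2]\times(c,n]$ has smaller mean weight than
$(0,2a]\times\{c+1\}$. Since $s<a$ and $z-3>z-2a-s>0$, it also gives
\[
 (z-2)(z-3)(y-s+1)>(z-2a)(z-2a-s)y.
\]
So, if $s>0$, the set $\{3\}\times(c,c+s]$ has smaller mean weight than
$(2a,2a+s]\times\{c+1\}$. Adding the two comparisons gives
$W(G)<W(\tC_{n,m})$, a contradiction.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:T}}

\begin{proof}
Let $G=T(c;t)$. If $t\le a+1$, replace $(2+i,c+1)$ by $(2,c+1+i)$ for
$1\le i\le t-2$. The result is $H_{n,m}$. Since $t<c$, each replacement
strictly increases the weight, by Lemma~\ref{lem:weights}(i). It remains to
reach a contradiction when $t\ge a+2$ and $G$ is $z$-optimal.

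\smallskip
\noindent\textbf{Case 1. $t+a-1\le c$.}
Replacing $X=\{1\}\times(c+1,n]$ by $X'=(t,t+a-1]\times\{c+1\}$ gives a
stepwise graph of the same size. By \eqref{eq:2y},
\[
 \frac{z-t-a+1}z<1-\frac{2a}z<\frac{y-a+1}{y+1}.
\]
Hence
\[
 \frac{\bw(X)}{\bw(X')}=\frac{(z-t)(z-t-a+1)(y+1)}{(z-1)\,z\,(y-a+1)}<1,
\]
contrary to optimality.

\smallskip
\noindent\textbf{Case 2. $t+a-1>c$.}
Replacing $(1,n)$ by $(t+1,c+1)$ gives a stepwise graph, so
$w(1,n)\ge w(t+1,c+1)$. Therefore
\[
 \Bigl(\frac{y-a+1}y\Bigr)^2<\frac{(y-a+1)(y-a+2)}{y(y+1)}
 \le\frac{(z-t)(z-t-1)}{z(z-1)}<\Bigl(\frac{z-t}z\Bigr)^2.
\]
Thus $a-1>ty/z$, and \eqref{eq:2y} gives
\begin{equation}\label{eq:abig}
 a-2>\frac{(t-2)y}z\ge\frac{(t-2)(z-c)}{z-1}.
\end{equation}
The first $t-1$ rows contain $(t-2)(a-1)\ge a(a-1)$ cells outside $G$. The
number of cells of $G$ outside these rows is only
\[
 \binom{c-t+1}2+1\le\binom{a-1}2+1<a(a-1).
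\]
Hence $f(t-1)>m$, that is, $d\le t-2$. In particular $2d\le t+c-4$, and
Lemma~\ref{lem:TS} gives $(z-1)(a-2)<(t-2)(z-c)$. This contradicts
\eqref{eq:abig}.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:S}}

\begin{proof}
Let $G=F\disj K_1$. If $F$ misses at most three cells of $K_{n-1}$, then $F$ is
equivalent to a quasi-complete graph, and so is $G$. Assume that $F$ misses at
least four cells. Let it have $b$ full rows and $s$ cells in row $b+1$, so that
$s\le n-b-3$. Since $F$ is $z$-optimal, Lemma~\ref{lem:CS} shows that
$2b<n-1$. Thus $n\ge2b+2$.

If $b=0$, or if $b=1$ and $s=0$, then $G=S$. In the two remaining cases we
obtain $S$ from $G$ by replacements that increase the weight, which contradicts
optimality.

If $s\ge b\ge1$, replace $(b+1,s+1+i)$ by $(i,n)$ for $1\le i\le b$. As
$b+s+2<n$, each replacement strictly increases the weight, by
Lemma~\ref{lem:weights}(i).

If $s<b$ and $b\ge2$, replace $(b+1,b+1+i)$ by $(i,n)$ for $1\le i\le s$, and
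replace $(b,n-b+i)$ by $(i,n)$ for $s<i<b$. As $n\ge2b+2$,
Lemma~\ref{lem:weights}(i) applies to each replacement. The one with $i=1$ is
strict: either it lowers the row index by $b\ge2$, or it removes a cell $(b,j)$
with $j\ge b+3$.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:U}}

\begin{proof}
Put $k=n-\ell$ and $z=2\ell\ge n$. By Lemma~\ref{lem:weights},
\[
 2z(z+1)W_z(U(3,\ell))=1-\frac{4\ell+2}{(\ell+1)(\ell+2)}
 +\frac{6k(2\ell+1)}{(2\ell-3)(\ell+2)(\ell+2-k)}.
\]
This is at most $1$ exactly when $3k(\ell+1)\le(2\ell-3)(\ell+2-k)$, that is,
when $5k\ell\le2\ell^2+\ell-6$. The hypotheses imply the last inequality, and
Lemma~\ref{lem:sign} completes the proof.
\end{proof}

\end{document}
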